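\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{An elementary proof of the regularity theorem\\ for arbitrary Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrams and Rangaswamy proved that, for any graph $E$ and any field $K$, acyclicity of $E$ is equivalent to each of four properties of the Leavitt path algebra $L_K(E)$: being von Neumann regular, $\pi$-regular, locally $K$-matricial, and strongly $\pi$-regular. We derive the whole theorem from the defining relations by two short computations. If $E$ is acyclic, every finite subgraph generates a subalgebra spanned by explicit matrix units. If $E$ has a cycle, one matrix coefficient of the action on infinite paths rules out all the regularity conditions at once. The proof needs no auxiliary graph, direct limit theorem, grading or groupoid.
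\end{abstract}

\bigskip

The subject of this article is the main result of Abrams and Rangaswamy \cite[Theorem 1]{AR}. For a graph $E$, with no restriction on its cardinality or on the number of edges leaving a vertex, and for a field $K$, it asserts that five conditions are equivalent: (1)~$L_K(E)$ is von Neumann regular. (2)~$L_K(E)$ is $\pi$-regular. (3)~$E$ is acyclic. (4)~$L_K(E)$ is locally $K$-matricial. (5)~$L_K(E)$ is strongly $\pi$-regular. We give a proof which assumes nothing about $L_K(E)$ beyond its presentation. Proposition~\ref{units} treats acyclic graphs, Proposition~\ref{cycle} treats cycles, and Theorem~\ref{main} follows at once. Afterwards we compare the argument with earlier ones.

We first fix notation; the monograph \cite{book} is a general reference. A \emph{graph} $E=(E^0,E^1,r,s)$ has a set $E^0$ of vertices, a set $E^1$ of edges, and range and source maps $r,s:E^1\to E^0$. A \emph{path} is either a vertex $v$, of length $0$ and with $s(v)=r(v)=v$, or a word $p=e_1\cdots e_n$ in the edges with $r(e_i)=s(e_{i+1})$ for $i<n$. In the second case $p$ has length $n$, source $s(e_1)$ and range $r(e_n)$. An \emph{infinite path} $x=e_1e_2\cdots$ and its source $s(x)$ are defined in the same way. A \emph{cycle based at} $v$ is a path of positive length from $v$ to $v$ whose edges have distinct sources, and $E$ is \emph{acyclic} if it has no cycle. A path in an acyclic graph cannot repeat a vertex, so a finite acyclic graph has finitely many paths.

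\begin{definition}\label{lpa}
The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra, not necessarily unital, presented by generators $v$ $(v\in E^0)$ and $e,e^*$ $(e\in E^1)$ and the following relations, for $v,w\in E^0$ and $e,f\in E^1$.
\begin{itemize}
\item[(V)] $vw=\delta_{v,w}v$.
\item[(E)] $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$.
\item[(CK1)] $e^*f=\delta_{e,f}r(e)$.
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ whenever $s^{-1}(v)$ is finite and nonempty.
\end{itemize}
\end{definition}

Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. For paths $p$ and $q$, cancelling common initial edges by (CK1) gives
\begin{equation}\label{cancel}
q^*p=\begin{cases}
\mu & \text{if $p$ is the concatenation $q\mu$},\\
\mu^* & \text{if $q$ is the concatenation $p\mu$},\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
A ring is \emph{$K$-matricial} if it is isomorphic to a finite direct sum of rings ${\rm M}_n(K)$. It is \emph{locally $K$-matricial} if it is a directed union of $K$-matricial subrings.

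\subsection*{The Matrix Unit Construction}

A \emph{finite subgraph} $G$ of $E$ consists of finite sets $G^1\subseteq E^1$ and $G^0\subseteq E^0$ such that $G^0$ contains the source and range of each edge in $G^1$. We impose no completeness condition on $G$.

\begin{definition}\label{AG}
Let $A(G)$ be the subalgebra of $L_K(E)$ generated by the elements $v,e,e^*$ with $v\in G^0$ and $e\in G^1$. For $v\in G^0$, let $P_v$ be the set of paths in $G$ with range $v$, and define elements of $A(G)$ by
\[
\hat v=v-\sum_{e\in G^1,\ s(e)=v}ee^*,
\qquad\qquad
[p,q]=p\,\hat v\,q^*\quad(p,q\in P_v).
\]
\end{definition}

Elements of this shape are familiar. Idempotents like $\hat v$ occur in \cite{AR}. The elements $[p,q]$ are the matrix units used for sinks in \cite{AAS} and for Cohn path algebras in \cite[Section 1.5]{book}. We use them at every vertex of $G$ simultaneously, and we allow some of them to be zero. This is what makes an auxiliary graph unnecessary.

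\begin{example}
Let $E$ be a clock: a vertex $v$ emits edges $e_i$ to distinct sinks $w_i$. Let $G$ consist of $e_1,\dots,e_n$ and their endpoints. Then $P_v=\{v\}$ and $P_{w_i}=\{w_i,e_i\}$. The elements $[p,q]$ are $v-\sum_{i=1}^n e_ie_i^*$ and the $n$ quadruples $w_i,e_i,e_i^*,e_ie_i^*$. They exhibit $A(G)$ as a homomorphic image of $K\oplus{\rm M}_2(K)^n$, however many edges $E$ has. If $G=E$ and $n\geq1$, the first summand maps to zero by (CK2).
\end{example}

\begin{proposition}\label{units}
If $G$ is a finite acyclic subgraph of $E$, then $A(G)$ is $K$-matricial.
\end{proposition}

\begin{proof}
By (V), (E) and (CK1), for $v\in G^0$ and $f\in G^1$ we have
\[
\hat vf=\delta_{v,s(f)}(f-f)=0,\qquad f^*\hat v=\delta_{v,s(f)}(f^*-f^*)=0,
\]
and hence $\hat v^2=\hat vv=\hat v$. Let $p,q\in P_v$ and $p',q'\in P_w$. If $q\neq p'$, then by \eqref{cancel} the element $q^*p'$ is zero, or begins with an edge $f\in G^1$, or ends with $f^*$ for some $f\in G^1$. In each case $\hat v\,q^*p'\,\hat w=0$. If $q=p'$, then $v=w$ and $\hat v\,q^*p'\,\hat w=\hat v$. Therefore
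\begin{equation}\label{mult}
[p,q]\,[p',q']=\delta_{q,p'}\,[p,q'].
\end{equation}
The sets $P_v$ are finite because $G$ is finite and acyclic. So, by \eqref{mult}, sending the $(p,q)$ matrix unit to $[p,q]$ defines an algebra homomorphism
\[
\psi:\bigoplus_{v\in G^0}{\rm M}_{|P_v|}(K)\longrightarrow A(G).
\]

For $p,q\in P_v$, the definition of $[p,q]$ reads
\[
pq^*=[p,q]+\sum_{e\in G^1,\ s(e)=v}(pe)(qe)^*.
\]
The sum is empty when $p$ has the largest length of any path in $G$. Downward induction on the length of $p$ thus puts every such $pq^*$ in the image of $\psi$. These elements include the generators $v=vv^*$, $e=e\,r(e)^*$ and $e^*=r(e)e^*$, so $\psi$ is onto. Since matrix algebras over $K$ are simple, $A(G)$ is isomorphic to the direct sum of those summands which $\psi$ does not kill.
\end{proof}

\subsection*{The Infinite Path Construction}

We next use Chen's action of $L_K(E)$ on infinite paths \cite{Chen}, with an indeterminate in place of his twisting scalars. Let $\Lambda=K[t,t^{-1}]$, and let $M$ be the free $\Lambda$-module whose basis is the set of infinite paths in $E$. The generators of $L_K(E)$ act $\Lambda$-linearly on $M$ by
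\[
v\cdot x=x\ \text{ if } s(x)=v,\qquad
e\cdot x=t\,(ex)\ \text{ if } s(x)=r(e),\qquad
e^*\cdot x=t^{-1}y\ \text{ if } x=ey,
\]
and by zero on all other basis elements $x$. Relations (V) and (E) are immediate. Relation (CK1) holds because $e^*$ undoes $e$ and kills every path whose first edge is not $e$. Relation (CK2) holds because $ee^*$ is the projection onto the span of the paths with first edge $e$, and the paths with source $v$ are partitioned by their first edges. Thus $M$ is a left $L_K(E)$-module.

\begin{example}
If $E$ is a single loop $c$ at a vertex $v$, then $M\cong\Lambda$ and $v-c$ acts as multiplication by $1-t$, a nonzero nonunit of a domain. The next proof finds the same situation in one matrix coefficient of $M$, for any cycle in any graph.
\end{example}

\begin{proposition}\label{cycle}
Let $c$ be a cycle in $E$ based at $v$, and let $a=v-c$. Then $a^n\neq a^iba^j$ for all $b\in L_K(E)$ and all integers $n\geq1$ and $i,j\geq0$ with $i+j>n$. (A factor $a^0$ is to be omitted.)
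\end{proposition}

\begin{proof}
Let $d$ be the length of $c$, and put $\lambda=1-t^d$. Let $z$ be the infinite path $ccc\cdots$, and let $\phi(m)\in\Lambda$ denote the coefficient of $z$ in $m\in M$. For an infinite path $x$, the element $a\cdot x$ equals $x-t^d(cx)$ if $s(x)=v$, and is zero otherwise. Since $cx=z$ if and only if $x=z$, it follows that
\[
a\cdot z=\lambda z,\qquad\qquad \phi(a\cdot m)=\lambda\,\phi(m)\quad\text{for all } m\in M.
\]
Suppose that $a^n=a^iba^j$. Applying both sides to $z$ and then applying $\phi$ gives
\[
\lambda^n=\lambda^{i+j}\,\phi(b\cdot z).
\]
As $\Lambda$ is a domain and $\lambda\neq0$, we get $1=\lambda^{i+j-n}\phi(b\cdot z)$. At $t=1$ this says $1=0$, a contradiction.
\end{proof}

It remains to recall the regularity conditions, none of which requires an identity element.

\begin{definition}
Let $R$ be a ring.
\begin{itemize}
\item[(1)] $R$ is \emph{von Neumann regular} if $a\in aRa$ for all $a\in R$.
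\item[(2)] $R$ is \emph{$\pi$-regular} if each $a\in R$ satisfies $a^n\in a^nRa^n$ for some $n\geq1$.
\item[(3)] $R$ is \emph{left} (resp.\ \emph{right}) \emph{$\pi$-regular} if each $a\in R$ satisfies $a^n\in Ra^{n+1}$ (resp.\ $a^n\in a^{n+1}R$) for some $n\geq1$.
\item[(4)] $R$ is \emph{strongly $\pi$-regular} if it is left and right $\pi$-regular.
\end{itemize}
\end{definition}

\begin{theorem}[Abrams and Rangaswamy]\label{main}
For every graph $E$ and every field $K$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(1)] $L_K(E)$ is von Neumann regular.
\item[\rm(2)] $L_K(E)$ is $\pi$-regular.
\item[\rm(3)] $E$ is acyclic.
\item[\rm(4)] $L_K(E)$ is locally $K$-matricial.
\item[\rm(5)] $L_K(E)$ is strongly $\pi$-regular.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Take $n=1$.

\smallskip
(2) $\Rightarrow$ (3) and (5) $\Rightarrow$ (3). If $E$ has a cycle, Proposition~\ref{cycle} with $(i,j)=(n,n)$ contradicts (2), and with $(i,j)=(0,n+1)$ it contradicts (5).

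\smallskip
(3) $\Rightarrow$ (4). The subalgebras $A(G)$, for $G$ a finite subgraph of $E$, form a directed family because $A(G)\cup A(H)\subseteq A(G\cup H)$. Their union is $L_K(E)$ because each element involves only finitely many generators. Each is $K$-matricial by Proposition~\ref{units}.

\smallskip
(4) $\Rightarrow$ (1) and (4) $\Rightarrow$ (5). Any $a\in L_K(E)$ lies in a $K$-matricial subring $A$, which is unital and semisimple artinian. So $aA$ is generated by an idempotent $ab$ with $b\in A$, and then $aba=a$. Moreover the descending chains $(Aa^n)_{n\geq1}$ and $(a^nA)_{n\geq1}$ stabilize, so $a^n\in Aa^{n+1}\cap a^{n+1}A$ for large $n$.
\end{proof}

The same proof allows left $\pi$-regularity, or right $\pi$-regularity, to be added to the list: each follows from (5), and each is excluded by Proposition~\ref{cycle} when $E$ has a cycle.

\medskip

We now compare this proof with its predecessors. To obtain (3) $\Rightarrow$ (4), Abrams and Rangaswamy \cite{AR} attach a new graph $E_F$ to a finite set $F$ of edges, adapting an idea of Raeburn and Szyma\'nski. They verify the relations for a homomorphism $L_K(E_F)\to L_K(E)$, enlarge its image by two families of idempotents, and apply the structure theorem for finite acyclic graphs \cite[Proposition 3.5]{AAS}. The equivalence of (1), (3) and (4) also appears as \cite[Theorem 3.4.1]{book}. The reduction to finite graphs developed in that book passes through relative Cohn path algebras, which are identified with Leavitt path algebras of enlarged graphs. The ultragraph version of Nam and Nam \cite[Theorem 2.7]{NN} likewise combines an auxiliary graph with \cite{AAS}. Proposition~\ref{units} replaces both the reduction and the finite case by one computation, about as long as the finite case alone. Because only a surjection is needed, we never have to decide which of the $[p,q]$ are nonzero.

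For cycles, \cite{AR} and \cite{NN} determine the homogeneous components of a putative quasi-inverse recursively. Degree arguments can be made much shorter (see \cite{Z} for an instance in a related algebra), but they presuppose the $\mathbb Z$-grading and the fact that vertices are nonzero in $L_K(E)$. The closest antecedent of Proposition~\ref{cycle} is due to Ambily, Hazrat and Li \cite{AHL}. They prove (1) $\Rightarrow$ (3) by realizing $L_K(E)$ as a Steinberg algebra, restricting functions to the isotropy group at $ccc\cdots$, and applying Connell's theorem on regular group rings. Our map $b\mapsto\phi(b\cdot z)$ is a concrete form of their restriction map. Defining it on $M$ removes the need for the groupoid model. Treating all exponents $i,j$ together also removes the separate step (5) $\Rightarrow$ (2) of \cite{AR}, which uses a lemma on corners and a cited result on strongly $\pi$-regular rings.

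Finally, Steinberg and van Wyk \cite[Theorem 5.2]{SW} give a short deduction of (1) $\Leftrightarrow$ (3), over more general coefficient rings. It rests on the groupoid model and on their characterization of regular ample groupoid algebras, which is considerably harder than Theorem~\ref{main}. Thus the ingredients used here all have precedents. What we contribute is their combination into a proof of all five equivalences directly from Definition~\ref{lpa}.

\medskip

We close by noting how little the argument depends on (CK2). Proposition~\ref{units} never uses that relation, and $M$ remains a module when instances of it are dropped. The same proof therefore gives the following.

\begin{corollary}
Theorem~\ref{main} remains true when $L_K(E)$ is replaced by any relative Cohn path algebra of $E$, that is, when {\rm(CK2)} is imposed at only a chosen subset of the vertices to which it applies.
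\end{corollary}

\end{document}
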